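\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathbf{K}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
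\newcommand{\co}{\colon}
\newcommand{\ci}{\circ}
\newcommand{\lra}{\longrightarrow}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\title{Separable equivalences between $n$-cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two $n$-cluster tilting subcategories of an exact category over a field, we construct functors between their derived categories which are adjoint on both sides, and whose two composites contain the identity as a direct summand. Thus the derived equivalence conjectured by Iyama holds up to direct summands, for every $n$ and without finiteness assumptions. We determine when these functors are equivalences, which gives new cases of the conjecture itself. We also prove the statement up to direct summands for non-commutative crepant resolutions of any dimension.
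\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Higher homological algebra starts from a choice. An exact or triangulated category has only one $1$-cluster tilting subcategory, namely itself, but for $n\ge2$ it can have many $n$-cluster tilting subcategories in the sense of \cite{I1}. The theories of $n$-exact categories \cite{J}, $(n+2)$-angulated categories \cite{GKO} and $n$-exangulated categories \cite{HLN} describe the structure carried by one such subcategory. They do not say how two of them are related, and in general two of them are not even equivalent as additive categories. Iyama \cite[Section 5.3]{I2} conjectured that the endomorphism algebras of any two $n$-cluster tilting modules over an algebra are derived equivalent. This is the counterpart of Van den Bergh's conjecture \cite{V} that all crepant resolutions of a singularity, commutative or not, are derived equivalent.

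Iyama proved his conjecture for $n=2$, and Palu \cite{P} obtained the analogous result for Frobenius categories whose stable category is $2$-Calabi-Yau. On the geometric side this corresponds to dimension three \cite{IR}, \cite{IW}. For $n\ge3$ the results in the literature need further hypotheses. Iyama \cite{I2} shows that $\Hom(M,N)$ is a tilting module if the extension groups between $M$ and $N$ vanish in a long enough initial range of degrees. Lada \cite{La} characterizes by relative homological algebra when this module is tilting. Hanihara and Iyama \cite{HI} study when cluster tilting objects lift to silting objects, which happens for instance if they are connected by mutations. Bin, Han and Hu \cite{BHH} treat Frobenius models of finite triangulated categories.

In this paper we prove a comparison theorem which requires no hypothesis on the two subcategories. Let $\T$ and $\U$ be $n$-cluster tilting subcategories of an exact category which is linear over a field. For each $0\le j\le n-1$ we construct triangle functors
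\[ F_j\co\Dbf(\U)\to\Dbf(\T),\qquad G_j\co\Dbf(\T)\to\Dbf(\U) \]
between the derived categories of modules over $\U$ and $\T$. We show that $G_j$ is both left and right adjoint to $F_j$, and that the identity functors are direct summands of $G_jF_j$ and $F_jG_j$ (see Theorem~\ref{ThmMain}). The complementary summands are given by complexes of bimodules with cohomology in degrees $2,\ldots,n-1$. For $n=2$ this range is empty, and we recover the derived equivalence. For arbitrary $n$ it follows that $\T$ is derived equivalent to a dg category whose cohomology is $\U$ in degree $0$ and otherwise lies in degrees $2,\ldots,n-1$, and that the perfect derived categories of $\T$ and $\U$ have the same Rouquier dimension (see Corollaries~\ref{CorDG} and \ref{CorDim}). Any two non-commutative crepant resolutions of a normal Gorenstein domain over a field are also related by such a pair of functors, whether or not the singularities are isolated (see Theorem~\ref{ThmNCCR}).

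The complementary summands satisfy a duality, which allows us to decide when $F_j$ is an equivalence. For $n\le4$ this happens if and only if one tensor product of two extension functors vanishes (see Theorem~\ref{ThmCriterion}). For arbitrary $n$, the categories $\T$ and $\U$ are derived equivalent whenever $\Ext^i(\T,\U)$ vanishes for $\lceil n/2\rceil-1$ consecutive values of $i$, placed anywhere between $1$ and $n-1$. The same holds if $\U$ is additively generated by objects each of which has extensions with $\T$ in at most one of these degrees (see Corollary~\ref{CorGap}).

These results fall short of Iyama's conjecture. The functors $F_j$ need not be equivalences, and we do not decide whether a derived equivalence always exists, nor whether $\T$ and $\U$ always have the same number of indecomposable objects. The relation we obtain is a derived version of the separable equivalence of algebras studied by Kadison \cite{Ka} and Linckelmann \cite{Li}. The functor $F_0$ is given by the bimodule which Iyama uses. The others are given by truncating the derived Hom complex at degree $j$. This is modelled on intermediate extensions of perverse coherent sheaves \cite{AB}, with $j$ and $n-1-j$ in the role of dual perversities.

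Section~\ref{section_Trunc} defines the truncated bimodules and computes them. In Section~\ref{section_Comp} we prove the comparison theorem and draw its first consequences. Section~\ref{section_Equiv} contains the criteria for derived equivalence, and Section~\ref{section_NCCR} deals with non-commutative crepant resolutions. In Section~\ref{section_Examples} we work out examples over self-injective Nakayama algebras.

\section{Truncated extension bimodules}\label{section_Trunc}

We fix a field $k$ and an integer $n\ge2$. In Sections~\ref{section_Trunc}--\ref{section_Equiv}, $\C$ is a skeletally small, idempotent complete, $k$-linear exact category. It is not assumed to be Hom-finite, or to have enough projectives. Subcategories of $\C$ are full and closed under finite direct sums and direct summands. For $A,B\in\C$ and $i\in\mathbb{Z}$ we put $\Ext^i(A,B)=\Hom_{\Db(\C)}(A,B[i])$. This is zero for $i<0$, and is $\C(A,B)$ for $i=0$.

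\subsection{$n$-cluster tilting subcategories}

\begin{dfn}\label{DefCT}(cf. \cite{I1}, \cite{J})
A subcategory $\U\se\C$ is {\it $n$-rigid} if $\Ext^i(\U,\U)=0$ for $0<i<n$. A subcategory $\T\se\C$ is {\it $n$-cluster tilting} if the following hold for each $C\in\C$.
\begin{enumerate}
\item $C$ has a right $\T$-approximation which is a deflation, and a left $\T$-approximation which is an inflation.
\item $C\in\T$ if and only if $\Ext^i(\T,C)=0$ for $0<i<n$, if and only if $\Ext^i(C,\T)=0$ for $0<i<n$.
\end{enumerate}
\end{dfn}

\begin{rem}
The main examples are $\T=\add M\se\modu A$ for an $n$-cluster tilting module $M$ over a finite dimensional algebra $A$, and the preimages in a Frobenius category of the $n$-cluster tilting subcategories of its stable category. In the second case we do not require that the subcategory be closed under the $n$-th power of the shift.
\end{rem}

The case $j=0$ of the next lemma is well known \cite{I1}.

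\begin{lem}\label{LemWindow}
Let $\T\se\C$ be $n$-cluster tilting, and let $0\le j\le n-1$. Each $C\in\C$ is isomorphic in $\Db(\C)$ to a complex with terms in $\T$ which is concentrated in degrees $j-n+1,\ldots,j$.
\end{lem}
\begin{proof}
First let $j=0$. Put $K_0=C$, and choose conflations $K_{i+1}\to T_i\to K_i$ in which $T_i\to K_i$ is a right $\T$-approximation. The long exact sequences give $\Ext^1(\T,K_i)=0$ for $i\ge1$, and $\Ext^{l+1}(T,K_{i+1})\cong\Ext^l(T,K_i)$ for $T\in\T$ and $1\le l\le n-2$. Hence
\[ \Ext^l(T,K_{n-1})\cong\Ext^1(T,K_{n-l})=0\quad(1\le l\le n-1), \]
and so $K_{n-1}\in\T$. The complex $S_C=(K_{n-1}\to T_{n-2}\to\cdots\to T_0)$ has the required properties. Moreover, the cone of $S_C\to C$ becomes exact under $\C(T,-)$ for each $T\in\T$. Therefore every morphism in $\Kb(\C)$ from a complex with terms in $\T$ to $C$ factors through $S_C$.

Now let $j>0$. Put $C^0=C$, and choose conflations $C^p\to T^p\to C^{p+1}$ with $T^p\in\T$ for $0\le p<j$. Let $Q$ be the complex $T^0\to\cdots\to T^{j-1}$, with $T^p$ in degree $p$. The deflation $T^{j-1}\to C^j$ gives a morphism of complexes $Q[-1]\to C^j[-j]$ whose cone is isomorphic to $C$ in $\Db(\C)$. By the first paragraph it lifts to a morphism $Q[-1]\to S_{C^j}[-j]$. The cone of this lift is also isomorphic to $C$ in $\Db(\C)$. Its terms lie in $\T$, and they are in degrees $j-n+1,\ldots,j$ because $j-n+1\le0$.
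\end{proof}

\subsection{Bimodules}

Let $\A,\B,\V$ be skeletally small $k$-linear categories. We write $\Dbf(\A)$ for the derived category of {\it $\A$-modules}, that is, of contravariant $k$-linear functors from $\A$ to vector spaces. The thick subcategory generated by the representable modules $\A(-,A)$ is denoted by $\per\A$. If $\A=\add M$, these are the derived category and the perfect derived category of the algebra $\End(M)$.

We write $\Dbf(\A,\B)$ for the derived category of {\it bimodules}, that is, of $k$-bilinear functors $X(A,B)$ which are contravariant in $A\in\A$ and covariant in $B\in\B$. The morphism spaces of $\A$ form a bimodule, which is again denoted by $\A$. For $X\in\Dbf(\A,\B)$, $Y\in\Dbf(\B,\V)$ and $W\in\Dbf(\A,\V)$ we have objects $X\Lo_{\B}Y\in\Dbf(\A,\V)$ and $\RHom_{\A}(X,W)\in\Dbf(\B,\V)$. Since $k$ is a field, they can be computed objectwise:
\begin{align*}
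(X\Lo_{\B}Y)(A,V)&=X(A,-)\Lo_{\B}Y(-,V),\\
\RHom_{\A}(X,W)(B,V)&=\RHom_{\A}(X(-,B),W(-,V)).
\end{align*}
We put $X^{\ast}=\RHom_{\A}(X,\A)\in\Dbf(\B,\A)$.

\begin{fact}\label{FactAdj}(\cite[Section 6]{Ke})
Suppose that $X\in\Dbf(\A,\B)$ satisfies $X(-,B)\in\per\A$ for all $B\in\B$. Then the natural morphism $X^{\ast}\Lo_{\A}W\to\RHom_{\A}(X,W)$ is an isomorphism for each $W$. The functor $X\Lo_{\B}-\co\Dbf(\B)\to\Dbf(\A)$ sends $\per\B$ to $\per\A$ and has the right adjoint $X^{\ast}\Lo_{\A}-$. The unit of the adjunction is induced by the morphism
\[ \eta\co\B\lra\RHom_{\A}(X,X)\cong X^{\ast}\Lo_{\A}X \]
which is given by the action of $\B$ on $X$.
\end{fact}

We say that a complex {\it lies in} a set of degrees if its cohomology vanishes in all other degrees. The canonical truncations are denoted by $\tau_{\le j}$ and $\tau_{\ge j}$.

\begin{rem}\label{RemBounds}
For $V,W\in\Dbf(\A)$ we will use the following two elementary bounds.
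\begin{enumerate}
\item If $V$ lies in degrees $\le a$ and $W$ lies in degrees $\ge b$, then $\RHom_{\A}(V,W)$ lies in degrees $\ge b-a$.
\item If $V$ is isomorphic to a bounded complex of representable modules with no terms in degrees $<c$, and $W$ lies in degrees $\le d$, then $\RHom_{\A}(V,W)$ lies in degrees $\le d-c$.
\end{enumerate}
\end{rem}

\subsection{The bimodules $X_j$ and $Y_j$}

Let $\D$ be the dg quotient \cite{D} of the dg category of bounded complexes over $\C$ by the acyclic complexes. Its objects are the bounded complexes, and $H^0\D=\Db(\C)$. The quotient functor is a dg functor which is the identity on objects, so the morphisms of $\C$ act on the complexes $\D(A,B)$.

\begin{dfn}\label{DefXY}
For subcategories $\A,\B\se\C$, define $\E_{\A,\B}\in\Dbf(\A,\B)$ by
\[ \E_{\A,\B}(A,B)=\D(A,B). \]
Its $i$-th cohomology is the restriction of $\Ext^i$. For subcategories $\T,\U\se\C$ and $j\ge0$ we put
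\[ X_j=\tau_{\le j}\E_{\T,\U}\in\Dbf(\T,\U),\qquad Y_j=\tau_{\le j}\E_{\U,\T}\in\Dbf(\U,\T). \]
Interchanging $\T$ and $\U$ interchanges $X_j$ and $Y_j$.
\end{dfn}

\begin{rem}\label{RemRigid}
The quotient functor gives a morphism $\iota\co\A\to\E_{\A,\A}$. If $\A$ is $n$-rigid, then $\iota$ identifies $\A$ with $\tau_{\le n-1}\E_{\A,\A}$, so there is a triangle
\begin{equation}\label{TriRigid}
\A\overset{\iota}{\lra}\E_{\A,\A}\lra\tau_{\ge n}\E_{\A,\A}\lra\A[1].
\end{equation}
In this case, if $H\in\Dbf(\A,\A)$ lies in degrees $\le n-1$, then each morphism $H\to\E_{\A,\A}$ factors uniquely through $\iota$.
\end{rem}

For a third subcategory $\V\se\C$, composition in $\D$ gives a morphism of complexes of bimodules $\E_{\U,\V}\to\Hom_{\T}(X_j,\E_{\T,\V})$, which sends $f$ to $f\ci-$. Passing to the derived functor we obtain
\[ c\co\E_{\U,\V}\lra\RHom_{\T}(X_j,\E_{\T,\V}). \]

\begin{prop}\label{PropKey}
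Let $\T\se\C$ be $n$-cluster tilting, let $\U,\V\se\C$ be any subcategories, and let $0\le j\le n-1$.
\begin{enumerate}
\item For each $U\in\U$, the object $X_j(-,U)$ is isomorphic in $\Dbf(\T)$ to a complex of representable modules concentrated in degrees $j-n+1,\ldots,j$.
\item The morphism $c$ is an isomorphism in $\Dbf(\U,\V)$.
\end{enumerate}
\end{prop}
\begin{proof}
{\rm (1)} By Lemma~\ref{LemWindow} there are a complex $P$ with terms $P^p\in\T$ $(j-n+1\le p\le j)$ and a cocycle $\varphi\in\D(P,U)$ of degree $0$ which is invertible in $\Db(\C)$. Consider the morphisms of complexes of $\T$-modules
\[ \T(-,P)\lra\D(-,P)\overset{\varphi\ci-}{\lra}\D(-,U)=\E_{\T,\U}(-,U). \]
The second is a quasi-isomorphism. The cone of the first is an iterated extension of the objects $(\tau_{\ge n}\D(-,P^p))[-p]$ by (\ref{TriRigid}). Since $n+p\ge j+1$, this cone lies in degrees $\ge j+1$. Thus the composite is bijective on $H^i$ for $i\le j$. As $P$ has no terms in degrees $>j$, the composite factors through a quasi-isomorphism
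\[ \beta\co\T(-,P)\lra X_j(-,U). \]

{\rm (2)} Let $U\in\U$ and $V\in\V$, and keep the above notation. The natural morphism
\[ \D(P,V)\lra\Hom_{\T}(\T(-,P),\E_{\T,\V}(-,V)),\quad g\mapsto g\ci- \]
is a quasi-isomorphism. Indeed this is the Yoneda lemma for a complex with one term, and it follows for bounded complexes by induction on the length. If we compute $\RHom$ by means of the resolution $\beta$, then $c$ becomes the composite of this morphism with $-\ci\varphi\co\D(U,V)\to\D(P,V)$. The latter is a quasi-isomorphism too.
\end{proof}

\section{The comparison theorem}\label{section_Comp}

In this section $\T\se\C$ is an $n$-cluster tilting subcategory, $\U\se\C$ is an $n$-rigid subcategory, and $0\le j\le n-1$. By Proposition~\ref{PropKey}~(1), Fact~\ref{FactAdj} applies to $X_j$.

\subsection{Duals of the truncations}

\begin{prop}\label{PropDual}
There is an isomorphism $X_j^{\ast}\cong Y_{n-1-j}$ in $\Dbf(\U,\T)$.
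\end{prop}
\begin{proof}
Apply $\RHom_{\T}(X_j,-)$ to the triangle (\ref{TriRigid}) for $\A=\T$. By Proposition~\ref{PropKey}~(2) the result is a triangle
\[ X_j^{\ast}\lra\E_{\U,\T}\lra\RHom_{\T}(X_j,\tau_{\ge n}\E_{\T,\T})\lra X_j^{\ast}[1]. \]
Its first term lies in degrees $\le n-1-j$ by Proposition~\ref{PropKey}~(1) and Remark~\ref{RemBounds}~(2). Its third term lies in degrees $\ge n-j$ by Remark~\ref{RemBounds}~(1). So it is the truncation triangle of $\E_{\U,\T}$ at degree $n-1-j$.
\end{proof}

\subsection{Splitting of the unit}

The following numbers describe the gap around the degree $j$ in the extensions of an object.

\begin{dfn}\label{DefGap}
For $U\in\U$, put
\begin{align*}
a_j(U)&=\max\big(\{0\}\cup\{i\mid 0<i\le j,\ \Ext^i(\T,U)\ne0\}\big),\\
b_j(U)&=\min\big(\{n\}\cup\{i\mid j<i<n,\ \Ext^i(\T,U)\ne0\}\big).
\end{align*}
Thus $a_j(U)\le j<b_j(U)$. We call $g_j(U)=b_j(U)-a_j(U)$ the {\it gap} of $U$ at $j$.
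\end{dfn}

\begin{prop}\label{PropSplit}
The morphism $\eta\co\U\to\RHom_{\T}(X_j,X_j)$ is a split monomorphism in $\Dbf(\U,\U)$. Its cone $Z_j$ has the following property. For $U,V\in\U$, the cohomology $H^iZ_j(U,V)$ vanishes unless
\begin{equation}\label{Range}
b_j(V)-a_j(U)+1\ \le\ i\ \le\ n-b_j(U)+a_j(V).
\end{equation}
In particular $Z_j$ lies in degrees $2,\ldots,n-1$.
\end{prop}
\begin{proof}
Put $H=\RHom_{\T}(X_j,X_j)$, and drop the index from $a_j$ and $b_j$. By the definition of $b(U)$ we have $X_j(-,U)\cong X_{b(U)-1}(-,U)$. By Proposition~\ref{PropKey}~(1), this is isomorphic to a bounded complex of representable modules with no terms in degrees $<b(U)-n$. Moreover $X_j(-,V)$ lies in degrees $\le a(V)$. Hence Remark~\ref{RemBounds}~(2) shows that
\begin{equation}\label{Upper}
H(U,V)\ \text{lies in degrees}\ \le n-b(U)+a(V).
\end{equation}
In particular $H$ lies in degrees $\le n-1$.

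Now apply $\RHom_{\T}(X_j,-)$ to the truncation triangle of $\E_{\T,\U}$ at degree $j$. Identifying the middle term with $\E_{\U,\U}$ by means of $c$, we obtain a triangle
\[ H\overset{\rho}{\lra}\E_{\U,\U}\lra W\lra H[1],\qquad W=\RHom_{\T}(X_j,\tau_{\ge j+1}\E_{\T,\U}). \]
Both $c\ci\rho\ci\eta$ and $c\ci\iota$ are induced by the morphism of complexes which sends $f\in\U(U,V)$ to $f\ci-\co X_j(-,U)\to\E_{\T,\U}(-,V)$. Thus $\rho\ci\eta=\iota$. Since $\U$ is $n$-rigid, Remark~\ref{RemRigid} gives $r\co H\to\U$ with $\rho=\iota\ci r$. Then $\iota\ci r\ci\eta=\iota$, and the uniqueness in the same remark gives $r\ci\eta=1$.

Thus $H\cong\U\oplus Z_j$, and the upper bound in (\ref{Range}) follows from (\ref{Upper}). By Remark~\ref{RemBounds}~(1), the complex $W(U,V)$ lies in degrees $\ge b(V)-a(U)$. So $H^i(\rho)$ is injective at $(U,V)$ for $i\le b(V)-a(U)$, and then so is $H^i(r)$. The kernel of $H^i(r)$ is $H^iZ_j$, which gives the lower bound.
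\end{proof}

\subsection{Separable equivalence}

We define triangle functors
\[ F_j=X_j\Lo_{\U}-\co\Dbf(\U)\to\Dbf(\T),\qquad G_j=Y_{n-1-j}\Lo_{\T}-\co\Dbf(\T)\to\Dbf(\U). \]
When $\U$ is also $n$-cluster tilting, the two propositions can be used in both directions. This gives our main result.

\begin{thm}\label{ThmMain}
Let $\T$ and $\U$ be $n$-cluster tilting subcategories of $\C$, and let $0\le j\le n-1$.
\begin{enumerate}
\item The functor $G_j$ is both left and right adjoint to $F_j$. The two functors restrict to functors between $\per\U$ and $\per\T$.
\item There are isomorphisms
\[ Y_{n-1-j}\Lo_{\T}X_j\cong\U\oplus Z_j,\qquad X_j\Lo_{\U}Y_{n-1-j}\cong\T\oplus Z'_j \]
in $\Dbf(\U,\U)$ and $\Dbf(\T,\T)$, in which the inclusions of the first summands induce the units of the two adjunctions. In particular, the identity functors are direct summands of $G_jF_j$ and $F_jG_j$.
\item The complexes $Z_j$ and $Z'_j$ lie in degrees $2,\ldots,n-1$.
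\item $F_j$ is an equivalence if and only if $Z_j=0$, if and only if $Z'_j=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Fact~\ref{FactAdj} and Proposition~\ref{PropDual}, the functor $F_j$ preserves perfect objects and has the right adjoint $G_j$, and $Y_{n-1-j}\Lo_{\T}X_j\cong\RHom_{\T}(X_j,X_j)$. Proposition~\ref{PropSplit} then gives the statements on $Z_j$ in (2) and (3). Replacing $(\T,\U,j)$ by $(\U,\T,n-1-j)$ interchanges $F_j$ and $G_j$, and gives the remaining parts of (1), (2) and (3).

{\rm (4)} We have $Z_j=0$ if and only if the unit $1\to G_jF_j$ is invertible. This is the case if $F_j$ is an equivalence. Conversely, suppose that the unit is invertible, and let $\varepsilon\co F_jG_j\to1$ be the counit. Then $G_j\varepsilon$ is invertible. Since the identity is a direct summand of $F_jG_j$, the functor $G_j$ reflects isomorphisms. Thus $\varepsilon$ is invertible and $F_j$ is an equivalence. By symmetry, $Z'_j=0$ if and only if $G_j$, and hence $F_j$, is an equivalence.
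\end{proof}

\begin{cor}\label{CorDG}
Let $\T,\U\se\C$ be $n$-cluster tilting. Then $F_j$ is faithful, and the objects $X_j(-,U)$ with $U\in\U$ generate $\per\T$ as a thick subcategory. Consequently $\T$ is derived equivalent to a dg category $\widetilde{\U}$ such that $H^0\widetilde{\U}\cong\U$ and $H^i\widetilde{\U}=0$ for all $i\notin\{0,2,3,\ldots,n-1\}$.
\end{cor}
\begin{proof}
The functor $F_j$ is faithful because $G_jF_j$ is. Each $V\in\per\T$ is a direct summand of $F_j(G_jV)$, and $G_jV\in\per\U$. This shows the generation. Let $\widetilde{\U}$ be the dg category of projective resolutions of the objects $X_j(-,U)$. It is derived equivalent to $\T$ by \cite{Ke}, and its morphism complexes are $\U(U,V)\oplus Z_j(U,V)$ up to quasi-isomorphism.
\end{proof}

Recall from \cite{R} that the {\it dimension} of a triangulated category is the least $d$ for which the category is obtained from a single object by finite direct sums, shifts, direct summands and at most $d$ cones. It is $\infty$ if there is no such $d$. Since Proposition~\ref{PropSplit} only needs $\U$ to be $n$-rigid, we can also compare cluster tilting subcategories of different degrees.

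\begin{cor}\label{CorDim}
Let $\T\se\C$ be $n$-cluster tilting and let $\U\se\C$ be $m$-cluster tilting, where $m\ge n$.
\begin{enumerate}
\item $\dim\per\U\le\dim\per\T$, with equality if $m=n$.
\item If $\T$ has an additive generator, then so does $\U$.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition~\ref{PropKey}~(1), applied to the $m$-cluster tilting subcategory $\U$, shows that $G_0$ sends $\per\T$ to $\per\U$. By Propositions~\ref{PropDual} and \ref{PropSplit}, each $V\in\per\U$ is a direct summand of $G_0(F_0V)$. So if $W$ generates $\per\T$ with $d$ cones, then $G_0W$ generates $\per\U$ with $d$ cones. This gives (1).

If $\T=\add T$, the same argument shows that $G_0\T(-,T)$ generates $\per\U$ as a thick subcategory. This object lies in the thick subcategory generated by $\U(-,U_0)$ for some $U_0\in\U$. Hence each $U\in\U$ is a direct summand in $\Kb(\U)$ of a complex with terms in $\add U_0$. The identity of $U$ then factors through the term of degree $0$, and so $U\in\add U_0$.
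\end{proof}

\begin{rem}
For $m=n$, the analogue of (2) for Krull-Schmidt triangulated categories with a Serre functor is due to Hanihara and Iyama \cite{HI}.
\end{rem}

\begin{rem}\label{RemModules}
Let $M$ and $N$ be $n$-cluster tilting modules over a finite dimensional algebra $A$. Then $\Gamma=\End_A(M)$ and $\Delta=\End_A(N)$ have finite global dimension \cite{I2}. Theorem~\ref{ThmMain} therefore gives functors between $\Db(\modu\Gamma)$ and $\Db(\modu\Delta)$, adjoint on both sides, whose composites contain the identities as direct summands. Here $X_0=\Hom_A(M,N)$. By Corollary~\ref{CorDG}, this $\Gamma$-module always generates $\Db(\modu\Gamma)$, and it fails to be tilting only through self-extensions in degrees $2,\ldots,n-1$.
\end{rem}

\section{Criteria for derived equivalence}\label{section_Equiv}

In this section both $\T$ and $\U$ are $n$-cluster tilting, and $0\le j\le n-1$.

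\subsection{Duality for the complementary summand}

\begin{lem}\label{LemOrth}
We have $\RHom_{\U}(Z_j,\E_{\U,\U})=0$.
\end{lem}
\begin{proof}
Write $X=X_j$, $Y=Y_{n-1-j}$ and $\E=\E_{\U,\U}$. Composition in $\D$ gives a morphism $\mu\co Y\Lo_{\T}X\to\E$. Its source lies in degrees $\le n-1$, so Remark~\ref{RemRigid} gives $\mu'\co Y\Lo_{\T}X\to\U$ with $\mu=\iota\ci\mu'$. Using Proposition~\ref{PropKey}~(2) first for $\T$ and then for $\U$, we obtain isomorphisms
\[ \E\cong\RHom_{\T}(X,\E_{\T,\U})\cong\RHom_{\T}(X,\RHom_{\U}(Y,\E))\cong\RHom_{\U}(Y\Lo_{\T}X,\E). \]
By the associativity of composition in $\D$, the composite sends $f\in\Ext^i(U,V)$ to the morphism $(f\ci-)\ci\mu$ from $(Y\Lo_{\T}X)(-,U)$ to $\E(-,V)[i]$. If $f$ is regarded as a morphism $\U(-,U)\to\E(-,V)[i]$ by the Yoneda lemma, this is $f\ci\mu'$.

Write $\mu'=[u\ z]$ with respect to the decomposition $Y\Lo_{\T}X\cong\U\oplus Z_j$. Here $u$ is an endomorphism of the bimodule $\U$, that is, a natural endomorphism of the identity functor of $\U$. We have shown that $f\mapsto(f\ci u_U,f\ci z)$ is a bijection
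\[ \Ext^i(U,V)\lra\Ext^i(U,V)\oplus\Hom_{\Dbf(\U)}(Z_j(-,U),\E(-,V)[i]) \]
for all $U,V\in\U$ and $i\in\mathbb{Z}$. Taking $V=U$ and $i=0$, we find $f$ with $f\ci u_U=1$. Since $u$ is natural, also $u_U\ci f=1$. So the first component of the above bijection is itself bijective for all $V$ and $i$, and the second summand is zero.
\end{proof}

\begin{prop}\label{PropSym}
If $Z_j$ lies in degrees $\le t$, then it lies in degrees $\ge n+1-t$.
\end{prop}
\begin{proof}
Lemma~\ref{LemOrth} and the triangle (\ref{TriRigid}) give
\[ \RHom_{\U}(Z_j,\U)\cong\RHom_{\U}(Z_j,\tau_{\ge n}\E_{\U,\U})[-1]. \]
This lies in degrees $\ge n+1-t$ by Remark~\ref{RemBounds}~(1). On the other hand, $G_jF_j$ is right adjoint to itself by Theorem~\ref{ThmMain}~(1). Hence
\[ \Hom_{\Dbf(\U)}\big(G_jF_j\,\U(-,U),\,\U(-,V)[i]\big)\cong\Hom_{\Dbf(\U)}\big(\U(-,U),\,G_jF_j\,\U(-,V)[i]\big). \]
For $i\ne0$ the left hand side is $H^i\RHom_{\U}(Z_j,\U)(U,V)$, and the right hand side is $H^iZ_j(U,V)$. Since $H^0Z_j=0$, the claim follows.
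\end{proof}

\begin{thm}\label{ThmCriterion}
The functor $F_j$ is an equivalence if and only if
\[ H^i(Y_{n-1-j}\Lo_{\T}X_j)=0\qquad(n/2<i\le n-1). \]
For $n=2$ this always holds. For $n=3$ and $n=4$ it holds if and only if
\[ \Ext^{n-1-j}(U,-)\otimes_{\T}\Ext^j(-,V)=0\quad\text{for all}\ U,V\in\U. \]
\end{thm}
\begin{proof}
The first condition says that $Z_j$ lies in degrees $\le t$ for $t=\lfloor n/2\rfloor$. Since $n+1-t>t$, Proposition~\ref{PropSym} shows that this is equivalent to $Z_j=0$. So Theorem~\ref{ThmMain}~(4) applies. For $n=2$ there is no $i$ in the given range. For $n=3$ and $n=4$ the only one is $i=n-1$. As $Y_{n-1-j}$ lies in degrees $\le n-1-j$ and $X_j$ lies in degrees $\le j$, the cohomology in degree $n-1$ is the ordinary tensor product $H^{n-1-j}(Y_{n-1-j})\otimes_{\T}H^j(X_j)$.
\end{proof}

\subsection{Gaps in the extension groups}

\begin{prop}\label{PropGap}
Suppose that $\U$ is additively generated by objects $U$ with $g_j(U)\ge n/2$. Then $F_j$ is an equivalence.
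\end{prop}
\begin{proof}
No integer $i$ satisfies (\ref{Range}) when $g_j(U)+g_j(V)\ge n$. So $Z_j(U,V)=0$ for all generators $U,V$, and $Z_j=0$ by additivity. Now use Theorem~\ref{ThmMain}~(4).
\end{proof}

\begin{cor}\label{CorGap}
The categories $\T$ and $\U$ are derived equivalent in each of the following cases.
\begin{enumerate}
\item $\Ext^i(\T,\U)=0$ for $\lceil n/2\rceil-1$ consecutive integers $i$ in $\{1,\ldots,n-1\}$.
\item $\U$ is additively generated by objects $U$ such that $\Ext^i(\T,U)\ne0$ for at most one $i\in\{1,\ldots,n-1\}$, which may depend on $U$.
\end{enumerate}
\end{cor}
\begin{proof}
{\rm (1)} Write the integers as $j+1,\ldots,j+\lceil n/2\rceil-1$, with $j=0$ if $n=2$. Then $g_j(U)\ge\lceil n/2\rceil$ for all $U\in\U$.

{\rm (2)} Take $j=\lfloor n/2\rfloor$, and let $U$ be one of the generators. If there is no $i$ with $\Ext^i(\T,U)\neq0$ in the given range, then $g_j(U)=n$. If there is one, then $g_j(U)=n-i$ for $i\le j$, and $g_j(U)=i$ for $i>j$. In each case $g_j(U)\ge n/2$.
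\end{proof}

\begin{rem}
If the range in (1) begins at $i=1$, then the equivalence is given by the module $X_0$. This is the situation treated by Iyama \cite[Section 5.3]{I2}. In the other cases $X_j$ is in general a complex with several non-zero cohomologies.
\end{rem}

\section{Non-commutative crepant resolutions}\label{section_NCCR}

Let $R$ be a noetherian normal Gorenstein domain of finite Krull dimension which contains $k$. Following \cite{V}, a {\it non-commutative crepant resolution} of $R$ is an algebra $\Gamma=\End_R(M)$, where $M\ne0$ is a finitely generated reflexive $R$-module, such that $\Gamma$ has finite global dimension and is maximal Cohen-Macaulay over $R$. For isolated singularities these algebras are closely related to cluster tilting modules \cite{I2}. In general Theorem~\ref{ThmMain} does not apply, but duality over $R$ can take the place of Proposition~\ref{PropDual}. We regard algebras as categories with one object, and keep the notation for bimodules.

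\begin{fact}\label{FactSymm}(\cite[Section 2]{IR})
For a finitely generated reflexive $R$-module $M$ and $\Gamma=\End_R(M)$, there is an isomorphism of $\Gamma$-bimodules $\Gamma\cong\Hom_R(\Gamma,R)$.
\end{fact}

\begin{thm}\label{ThmNCCR}
Let $\Gamma=\End_R(M)$ and $\Delta=\End_R(N)$ be non-commutative crepant resolutions of $R$. Put $X=\Hom_R(M,N)\in\Dbf(\Gamma,\Delta)$ and $Y=\RHom_R(X,R)\in\Dbf(\Delta,\Gamma)$. Then $X\Lo_{\Delta}-$ and $Y\Lo_{\Gamma}-$ are functors between $\Db(\modu\Delta)$ and $\Db(\modu\Gamma)$ which are adjoint on both sides. Moreover $\Delta$ is a direct summand of $Y\Lo_{\Gamma}X$ in $\Dbf(\Delta,\Delta)$, and $\Gamma$ is a direct summand of $X\Lo_{\Delta}Y$ in $\Dbf(\Gamma,\Gamma)$.
\end{thm}
\begin{proof}
Let $I$ be a finite injective resolution of $R$, so that $Y=\Hom_R(X,I)$. Since $\Gamma$ is maximal Cohen-Macaulay, Fact~\ref{FactSymm} shows that $\Hom_R(\Gamma,I)$ is a resolution of the bimodule $\Gamma$. Its terms are injective as one-sided modules. Hence
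\[ X^{\ast}\cong\Hom_{\Gamma}(X,\Hom_R(\Gamma,I))\cong\Hom_R(X,I)=Y. \]
In the same way $Y^{\ast}\cong\Hom_R(Y,I)\cong X$. The complexes $X$ and $Y$ have bounded and finitely generated cohomology, so they are perfect over $\Gamma$ and $\Delta$ respectively. Fact~\ref{FactAdj} now gives both adjunctions.

Let $\eta\co\Delta\to\RHom_{\Gamma}(X,X)$ be given by the action, and let $\varepsilon\co Y\Lo_{\Gamma}Y^{\ast}\to\Delta$ be the evaluation. The composite
\[ \Delta\overset{\eta}{\lra}\RHom_{\Gamma}(X,X)\cong Y\Lo_{\Gamma}X\cong Y\Lo_{\Gamma}Y^{\ast}\overset{\varepsilon}{\lra}\Delta \]
is an endomorphism of the bimodule $\Delta$. So it is multiplication by an element $r$ of the center of $\Delta$, which is $R$ by normality. Let $\mathfrak{p}$ be a prime ideal of height at most one. Then $M_{\mathfrak{p}}$ and $N_{\mathfrak{p}}$ are non-zero free modules, so $X_{\mathfrak{p}}$ and $Y_{\mathfrak{p}}$ are mutually inverse Morita bimodules. Thus $\eta$ and $\varepsilon$ become isomorphisms after localization at $\mathfrak{p}$, and $r\notin\mathfrak{p}$. By the principal ideal theorem $r$ is a unit. This shows that $\Delta$ is a direct summand of $Y\Lo_{\Gamma}X$. Interchanging $(\Gamma,X)$ and $(\Delta,Y)$ in this paragraph gives the last statement.
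\end{proof}

\section{Examples}\label{section_Examples}

Let $A_s$ be the path algebra of an oriented cycle with $s$ vertices modulo all paths of length three. It is self-injective. Its indecomposable non-projective modules can be labelled $C_i$ with $i\in\mathbb{Z}/2s\mathbb{Z}$, so that the stable Auslander-Reiten quiver is the cycle
\[ \cdots\lra C_{i-1}\lra C_i\lra C_{i+1}\lra\cdots \]
and $\Omega^{-1}C_i=C_{i+3}$. The composite of two consecutive arrows is zero in the stable category. Hence
\begin{equation}\label{StableHom}
\underline{\Hom}(C_i,\Omega^{-d}C_l)\ne0\quad\Longleftrightarrow\quad l+3d-i\in\{0,1\},
\end{equation}
and for $d>0$ this space is $\Ext^d(C_i,C_l)$. These algebras are representation-finite, and we use them only to show how the functors $F_j$ behave.

\subsection{The complementary summand can be non-zero}

\begin{ex}\label{Ex3}
Let $s=4$ and $n=3$. By (\ref{StableHom}), $\Ext^d(C_i,C_l)\ne0$ for some $d\in\{1,2\}$ if and only if $l-i\in\{2,3,5,6\}$. It follows that
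\[ M_a=A_4\oplus C_a\oplus C_{a+4}\quad(0\le a\le3) \]
are $3$-cluster tilting modules. Put $\T=\add M_0$ and $\U=\add M_a$, where $1\le a\le3$.

In the tensor product of Theorem~\ref{ThmCriterion}, at least one factor vanishes on projective modules. So we may replace $\Ext^0$ by $\underline{\Hom}$ and form the product over the stable category of $\T$, which is semisimple. By (\ref{StableHom}), for $i\in\{0,4\}$ we have
\begin{align*}
\underline{\Hom}(C_i,\Omega^{-j}M_a)\ne0\ &\Longleftrightarrow\ j\equiv a\ \text{or}\ a-1\pmod4,\\
\underline{\Hom}(M_a,\Omega^{j-2}C_i)\ne0\ &\Longleftrightarrow\ j\equiv a-1\ \text{or}\ a-2\pmod4.
\end{align*}
Thus $F_j$ is an equivalence if and only if $j\ne a-1$. In particular $\Hom(M_0,M_1)$ is not a tilting module. On the other hand $\Hom(M_0,M_2)$ is a tilting module, although neither $\Ext^1(M_0,M_2)$ nor $\Ext^2(M_0,M_2)$ vanishes.
\end{ex}

\begin{rem}
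Over $A_4\times A_4\times A_4$, consider the $3$-cluster tilting modules $(M_0,M_0,M_0)$ and $(M_1,M_2,M_3)$. By Example~\ref{Ex3}, none of $F_0,F_1,F_2$ is an equivalence. So the summands $Z_j$ cannot be removed from Theorem~\ref{ThmMain} by a good choice of $j$. The two endomorphism algebras are nevertheless derived equivalent, as one sees by choosing $j$ separately for each factor. Thus $Z_j\ne0$ does not rule out a derived equivalence.
\end{rem}

\subsection{A gap in the middle}

\begin{ex}
Let $s=11$ and $n=4$, and put $B_a=C_a\oplus C_{a+11}$ for $a\in\mathbb{Z}/11\mathbb{Z}$. By (\ref{StableHom}), for $d=1,2,3$ we have $\Ext^d(B_a,B_b)\ne0$ if and only if $b-a$ belongs to $\{8,9\}$, $\{5,6\}$, $\{2,3\}$ respectively. The same holds if $B_a$ or $B_b$ is replaced by one of its two summands. It follows that
\[ M=A_{11}\oplus B_0\oplus B_1\quad\text{and}\quad N=A_{11}\oplus B_2\oplus B_9 \]
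are $4$-cluster tilting modules. Both $\Ext^1(M,N)$ and $\Ext^1(N,M)$ are non-zero, so there is no initial range of vanishing in either direction. However $\Ext^2(M,N)=0$. By Proposition~\ref{PropGap}, the complex $X_1$, whose cohomologies are $\Hom(M,N)$ and $\Ext^1(M,N)$, gives a derived equivalence between $\End(M)$ and $\End(N)$.
\end{ex}

\end{document}
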